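\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ddbar}{\partial\overline{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\indent\sc Example}

\begin{document}

\title[A short proof of Koike's theorem on $\delbar$ cohomology]
{A short proof of Koike's theorem on the $\delbar$ cohomology of the complement of an anticanonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
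Let $Y$ be a smooth anticanonical divisor of a compact complex surface $X$ with $K_X^{-1}$ semi-positive, and suppose that the normal bundles of its components have degree zero and infinite order.
Koike proved that an exponential Diophantine condition decides whether $H^1(X\setminus Y,\cO)$ has the dimension of $H^1(X,\cO)$ or is infinite dimensional and non-Hausdorff.
We give a short proof which uses only textbook results.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact complex surface, K\"ahler or not, whose anticanonical bundle is {\it semi-positive}, that is, carries a $C^\infty$ Hermitian metric $h$ with $\ii\Theta_h\geq 0$.
Let $Y\in |K_X^{-1}|$ be a smooth divisor with connected components $Y_1,\dots,Y_N$, and put $M:=X\setminus Y$.
By adjunction, the $Y_\nu$ are elliptic curves.
We write $A^{p,q}(M)$ for the Fr\'echet space of smooth $(p,q)$-forms with the $C^\infty$ topology, and $B^{0,1}(M)\subset Z^{0,1}(M)$ for the spaces of $\delbar$-exact and $\delbar$-closed $(0,1)$-forms.
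The group $H^1(M,\cO_M)=Z^{0,1}(M)/B^{0,1}(M)$ is given the quotient topology.

Toroidal groups of dimension two are examples of such $M$ (see \S\ref{sec:examples}).
For toroidal groups, Kazama \cite{Ka} found that the cohomology is finite dimensional or non-Hausdorff according to an arithmetic property of the lattice.
Koike extended this dichotomy as follows.
Below, $\mathbb{I}_{Y_\nu}$ is the trivial line bundle and $d$ is a Euclidean distance on the torus ${\rm Pic}^0(Y_\nu)$.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{Ko3}}]\label{thm:main}
Let $X$, $Y$ and $M$ be as above, and suppose that every normal bundle $N_{Y_\nu/X}$ has degree zero and infinite order. Consider the condition
\begin{equation}\label{cond:D}
\text{there are $\ve,\delta>0$ with } d(\mathbb{I}_{Y_\nu},N_{Y_\nu/X}^n)>\ve\delta^n \text{ for all } n\geq 1. \tag{D}
\end{equation}
$(i)$ If {\rm (D)} holds for every $Y_\nu$, then the restriction map $H^1(X,\cO_X)\to H^1(M,\cO_M)$ is bijective. \\
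$(ii)$ If {\rm (D)} fails for some $Y_\nu$, then the closure of $\{0\}$ in $H^1(M,\cO_M)$ has infinite dimension. In particular, $H^1(M,\cO_M)$ is infinite dimensional and not Hausdorff.
\end{theorem}

In $(i)$ the constants can be taken independent of $\nu$.
Since $H^1(X,\cO_X)$ is finite dimensional, the two groups have the same dimension exactly when (D) holds for all $\nu$.
Thus Theorem \ref{thm:main} contains the whole of \cite[Theorem 1.1]{Ko3}.

The only earlier proof known to us is that of \cite{Ko3}, and it has two stages.
The first is the unitary flatness of the line bundle $[Y_\nu]$ near $Y_\nu$.
This is imported from \cite{Ko1,Ko2}. For non-K\"ahler $X$, the argument there also calls on Siu's solution of the Grauert--Riemenschneider conjecture, Kodaira's classification and Nakamura's results on class VII surfaces \cite[Remark 2.8]{Ko3}.
The second stage studies the cohomology of a neighborhood and of a punctured neighborhood of $Y_\nu$ in three arithmetic cases. It uses the sheaf of leafwise constant functions and Ueda's estimate \cite{U} for the \v{C}ech coboundary.

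Our proof is shorter at three points.
First, we prove the flatness directly and for all $X$ at once. The only obstacle is a family of compact curves in $M$, and the adjunction formula excludes it.
Second, for $(i)$ it is enough to make a given form smooth across $Y$ on {\it some} neighborhood. Small divisors then merely shrink that neighborhood, and one division of Laurent coefficients does the work.
Third, for $(ii)$ we construct no cohomology classes. We write down one sequence of functions $f_n$ with $\delbar f_n\to0$ which stays away from the constants, and apply the open mapping theorem.

Several ideas are borrowed.
The scheme of Proposition \ref{prop:flat}, in which the Levi form of a potential yields a leafwise constant function and then an ordinary differential equation, is that of Koike \cite[\S 3]{Ko2} for K\"ahler manifolds; see also Brunella \cite{B} and Mongodi--Slodkowski--Tomassini \cite{MST}.
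Lemma \ref{lem:curves} replaces the construction of a fibration in that scheme.
The two statements of \S\ref{sec:flow}, and the idea of using the meromorphic $2$-form to make the tubular neighborhood problem linear, come from \cite[Lemma 2.11, Propositions 3.1 and 4.4]{Ko3}; we reprove them by means of a flow.
The model $(\bC^*\times\bC)/\bZ$ and its small divisors go back to Arnol'd \cite{A}, and similar expansions are standard for toroidal groups \cite{Ka,V}.
The functions $f_n$ are smooth counterparts of single terms of the divergent \v{C}ech cochains in \cite[\S 4.3]{Ko3}. Testing an operator on almost resonant modes is also familiar from the study of vector fields on tori \cite{GW}.

Flatness has recently been obtained in other ways.
Koike--Takakura \cite{KT} derive it from the existence of one pseudoconvex neighborhood in a K\"ahler manifold, by solving a Dirichlet problem.
Chen--Filip--Sun--Tosatti--Zhang \cite{CFSTZ} prove it for every smooth anticanonical curve with normal bundle of degree zero, by a nonlinear fixed point argument. Their theorem shows that the semi-positivity in Theorem \ref{thm:main} is in fact automatic.
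Neither result is used in our proof.

The paper is arranged as follows.
In \S\ref{sec:prelim} we prove the flatness and fix notation.
In \S\ref{sec:flow} we study a holomorphic flow near $Y$, and in \S\ref{sec:dbar} the $\delbar$ equation near $Y$.
Theorem \ref{thm:main} is proved in \S\ref{sec:proof}, and \S\ref{sec:examples} recalls two examples.

\section{Preliminaries}\label{sec:prelim}

The hypotheses of Theorem \ref{thm:main} are in force from now on.
In \S\S\ref{sec:prelim}--\ref{sec:dbar} we fix a component $C$ of $Y$ and put $L:=N_{C/X}$.
Let $\sigma$ be a section of $K_X^{-1}$ with divisor $Y$.
Then $\eta:=1/\sigma$ is a meromorphic $2$-form with a simple pole along $Y$, and it trivializes $K_M$.
We write $\e(t):=\exp(2\pi\ii\, t)$.

\subsection{Flat defining functions}

\begin{proposition}\label{prop:flat}
There is a $C^\infty$ tubular neighborhood $V$ of $C$, with $V\cap Y=C$, whose universal covering $\widetilde V$ carries a holomorphic function $w$ with the following properties. \\
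$(i)$ The divisor of $w$ is the preimage $\widetilde C$ of $C$. \\
$(ii)$ Each deck transformation multiplies $w$ by a constant of modulus one, and the induced function $|w|\colon V\to[0,1)$ is proper and surjective.
\end{proposition}

\begin{proof}
Put $\omega:=\ii\Theta_h\geq0$ and $\vp:=-\log|\sigma|_h^2$, so that $\omega=\ii\ddbar\vp$ on $M$.
Since $\int_X\omega^2=4\pi^2\sum_\nu\deg N_{Y_\nu/X}=0$, we have $\omega^2=0$.
The function $e^{-\vp}=|\sigma|_h^2$ is smooth on $X$, so Stokes' theorem gives
\[
0=\int_X\ii\ddbar (e^{-\vp})\wedge\omega
=\int_Me^{-\vp}\,\ii\del\vp\wedge\delbar\vp\wedge\omega .
\]
The last integrand is non-negative. Hence $\del\vp\wedge\delbar\vp\wedge\omega=0$ on $M$.

As $\sigma$ vanishes transversally along $C$, there is a neighborhood $U$ of $C$ which is a $C^\infty$ disc bundle over $C$ with fiber norm $|\sigma|_h$ (the Morse--Bott lemma).
Thus $\vp\colon U\setminus C\to(t_0,\infty)$ is a submersion with compact connected fibers $H_t$.
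By the previous paragraph, the Hermitian form of $\omega$ vanishes on the complex line $\ker\del\vp$. As this form is semi-positive,
\begin{equation}\label{eq:a}
\ddbar\vp=a\,\del\vp\wedge\delbar\vp\quad\text{on } U\setminus C
\end{equation}
for a smooth function $a\geq0$.
With respect to a Hermitian metric of $X$, the form $\omega$ is bounded, while $|\del\vp|^2$ is comparable to $e^{\vp}$ near $C$.
Therefore $a=O(e^{-\vp})$ near $C$.

We claim that $a$ is constant on each $H_t$.
By (\ref{eq:a}) the form $\del\vp\wedge\delbar\vp$ is closed, so differentiating (\ref{eq:a}) gives $da\wedge\del\vp\wedge\delbar\vp=0$.
In other words, $da$ vanishes on $\ker\del\vp$, viewed as a real plane in the tangent space of $H_t$.
Suppose that $a|_{H_t}$ is not constant. By Sard's theorem it has infinitely many non-empty regular fibers.
Each is a compact real surface with tangent plane $\ker\del\vp$, hence a smooth complex curve. Its real normal bundle is trivialized by $(d\vp,da)$.
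This contradicts Lemma \ref{lem:curves} below, and the claim follows.

Write $a=a_0\circ\vp$, where $a_0$ is smooth and $a_0(t)=O(e^{-t})$. Fix $t_1>t_0$ and define $\chi$ by
\[
\chi'(t)=\exp\int_t^\infty a_0(s)\,ds,\qquad \chi(t_1)=0 .
\]
Then $\chi$ is strictly increasing, $\chi(t)=t+O(1)$ as $t\to\infty$, and $\chi''+a_0\chi'=0$.
By (\ref{eq:a}), the function $u:=\chi\circ\vp$ is pluriharmonic on $U\setminus C$.
If $\zeta$ is a local defining function of $C$, then $u+\log|\zeta|^2$ is locally bounded, so it extends pluriharmonically across $C$.
Consequently, near each point of $U$ we have $e^{-u}=|w|^2$ for a holomorphic function $w$ with divisor $C$, and $w$ is unique up to a constant factor of modulus one.
Put $V:=C\cup\bigcup_{t>t_1}H_t$, and continue one such $w$ analytically over $\widetilde V$.
\end{proof}

\begin{lemma}\label{lem:curves}
If $E_1,\dots,E_k\subset M$ are disjoint smooth connected compact curves whose normal bundles have degree zero, then $k\leq\dim H^1(X,\cO_X)$.
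\end{lemma}

\begin{proof}
Since $K_M$ is trivial, adjunction gives $K_{E_i}\cong N_{E_i/X}$.
So $E_i$ is elliptic and $N_{E_i/X}$ is trivial. For $E:=\sum_iE_i$ we obtain an exact sequence
\[
0\to\cO_X\to\cO_X(E)\to\textstyle\bigoplus_{i=1}^k\cO_{E_i}\to0 .
\]
If $k>\dim H^1(X,\cO_X)$, the connecting map $\bC^k\to H^1(X,\cO_X)$ is not injective. Hence $X$ has a non-constant meromorphic function $g$ with poles only on $E$.
This function is holomorphic near $C$ and takes a constant value $c$ on $C$.
Let $m\geq1$ be the vanishing order of $g-c$ along $C$.
The leading term of $g-c$ is a non-zero section of the degree zero bundle $L^{-m}$.
So $L^m$ is trivial, contrary to our hypothesis.
\end{proof}

\subsection{Notation for the normal bundle}\label{sec:notation}

Write $C=\bC/\Gamma$ with $\Gamma=\bZ+\bZ\tau$ and ${\rm Im}\,\tau>0$, and let $z$ be the coordinate of $\widetilde C=\bC$.
Let $\gamma_1,\gamma_2$ be the deck transformations of $\widetilde V$ which act on $\widetilde C$ as the translations by $1$ and $\tau$.
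They commute, and $w\circ\gamma_j=\rho_jw$ with $\rho_j=\e(p_j)$, $p_j\in\mathbb{R}$.
The differential of $w$ identifies $L$ with the quotient of $\bC^2$ by
\begin{equation}\label{eq:linear}
(z,w)\mapsto(z+1,\rho_1w),\qquad(z,w)\mapsto(z+\tau,\rho_2w).
\end{equation}
The functions $x:=\e(z)$ and $y:=\e(-p_1z)\,w$ are coordinates on the quotient by the first map. With $\beta:=p_2-p_1\tau$, we get
\begin{equation}\label{eq:T}
L=(\bC^*\times\bC)/\langle T\rangle,\qquad T(x,y)=(\e(\tau)x,\ \e(\beta)y).
\end{equation}
This says that $L$ corresponds to $\beta$ under the usual isomorphism ${\rm Pic}^0(C)\cong\bC/\Gamma$.
Therefore $d(\mathbb{I}_C,L^n)$ is a constant multiple of
\[
d_n:={\rm dist}(n\beta,\Gamma)>0\qquad(n\geq1).
\]
Let $p_{j,n}\in[-1/2,1/2)$ be congruent to $np_j$ modulo $\bZ$.
As all norms on $\mathbb{R}^2$ are equivalent,
\begin{equation}\label{eq:compare}
d_n\asymp\max_j|p_{j,n}|\asymp\max_j|\rho_j^n-1| ,
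\end{equation}
where $\asymp$ means that the ratio lies between two positive constants independent of $n$.

\section{The flow defined by the anticanonical form}\label{sec:flow}

Define a vector field $\xi$ on $V$ by $\eta(\xi,\cdot)=dw/w$.
In local coordinates $(\zeta,w)$ at a point of $C$ we have $\eta=g\,d\zeta\wedge dw/w$ with $g$ holomorphic and nowhere zero, so $\xi=g^{-1}\del/\del\zeta$.
Thus $\xi$ is holomorphic, and it restricts to a non-zero vector field of $C$. After multiplying $\xi$ by a constant, we may assume $\xi|_C=\del/\del z$.
Since $\xi w=0$ and the level sets of $|w|$ are compact, the flow $\exp(z\xi)$ is defined for all $z\in\bC$. Its lift to $\widetilde V$ commutes with $\gamma_1$ and $\gamma_2$.

Choose a small holomorphic disc $\iota\colon\Delta\to\widetilde V$ through $0\in\widetilde C$, transversal to $\widetilde C$ and parametrized by the function $w$. Put
\[
\Phi\colon\bC\times\Delta\to\widetilde V,\qquad\Phi(z,w):=\exp(z\xi)(\iota(w)).
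\]
The map $\Phi$ preserves $w$ and is the identity from $\bC\times\{0\}$ to $\widetilde C$. Hence it is locally biholomorphic along $\bC\times\{0\}$.
Inverting it near $(1,0)$ and $(\tau,0)$, we find holomorphic germs $A_1,A_2$ with $A_1(0)=1$, $A_2(0)=\tau$ and $\gamma_j(\iota(w))=\Phi(A_j(w),\rho_jw)$.
Applying the flow, we obtain
\begin{equation}\label{eq:deck}
\gamma_j(\Phi(z,w))=\Phi(z+A_j(w),\ \rho_jw)
\end{equation}
for all $z\in\bC$ and all small $w$.

\begin{lemma}\label{lem:const}
$H^0(M,\cO_M)=\bC$.
\end{lemma}

\begin{proof}
Let $G(z,w)$, $w\neq0$, be the pull-back by $\Phi$ of a holomorphic function $g$ on $M$.
The level sets of $|w|$ in $V$ are compact, so $G$ is bounded in $z$. By Liouville's theorem, $G=G(w)$.
By (\ref{eq:deck}), $G(\rho_jw)=G(w)$ for $j=1,2$.
As $(\rho_1^n,\rho_2^n)\neq(1,1)$ for $n\neq0$, the Laurent series of $G$ reduces to its constant term.
So $g$ is constant on an open set, and hence on the connected manifold $M$.
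\end{proof}

Put $L_r:=\{|w|<r\}\subset L$ and $L_r^*:=\{0<|w|<r\}\subset L$.

\begin{proposition}\label{prop:tube}
If $C$ satisfies {\rm (D)}, then for small $r>0$ there is a biholomorphism from $L_r$ onto a neighborhood of $C$ in $V$ which maps the zero section onto $C$.
\end{proposition}

\begin{proof}
From $\gamma_1\gamma_2=\gamma_2\gamma_1$, (\ref{eq:deck}) and the injectivity of $\Phi$ near $(1+\tau,0)$, we get
\[
A_2(w)+A_1(\rho_2w)=A_1(w)+A_2(\rho_1w).
\]
For the Taylor coefficients this reads $(\rho_2^n-1)A_{1,n}=(\rho_1^n-1)A_{2,n}$.
So for each $n\geq1$ there is $b_n\in\bC$ with $A_{j,n}=(\rho_j^n-1)b_n$ for both $j=1,2$.
By (\ref{eq:compare}) and (D), $|b_n|=O(\delta^{-n}\max_j|A_{j,n}|)$. Hence $b(w):=\sum_{n\geq1}b_nw^n$ converges near $0$, and
\[
A_j(w)=A_j(0)+b(\rho_jw)-b(w).
\]
By (\ref{eq:deck}), the map $(z,w)\mapsto\Phi(z+b(w),w)$ intertwines the two maps (\ref{eq:linear}) with $\gamma_1$ and $\gamma_2$.
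It therefore descends to a map $L_r\to V$, which is the identity on the compact curve $C$ and is locally biholomorphic along $C$.
Such a map is an open embedding for small $r$.
\end{proof}

\section{The $\delbar$ equation near $C$}\label{sec:dbar}

\subsection{The case where (D) holds}

\begin{proposition}\label{prop:good}
Assume that $C$ satisfies {\rm (D)}, where we may take $\delta<1$. \\
$(i)$ For each $\alpha\in Z^{0,1}(L_r^*)$ there is $f\in C^\infty(L_{\delta r}^*)$ such that $\alpha-\delbar f$ extends smoothly to $L_{\delta r}$. \\
$(ii)$ If $f\in C^\infty(L_r^*)$ and $\delbar f$ extends smoothly to $L_r$, then so does $f$.
\end{proposition}

\begin{proof}
We lift everything to the covering (\ref{eq:T}). The preimages of $L_r$ and $L_r^*$ are
\[
\Omega_r=\{(x,y)\in\bC^*\times\bC\mid |x|^{p_1}|y|<r\},\qquad\Omega_r^*=\Omega_r\setminus\{y=0\}.
\]
Both are pseudoconvex Reinhardt domains.
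So on each of them every smooth $\delbar$-closed $(0,1)$-form has a smooth primitive \cite[Corollary 4.2.6]{H}, and every holomorphic function has a normally convergent Laurent expansion.
The operator $F\mapsto F\circ T-F$ multiplies $x^my^n$ by
\[
\lambda_{mn}:=\e(m\tau+n\beta)-1 .
\]
For $t\in\bC$, the number $|\e(t)-1|$ is at least a constant multiple of $\min\{1,{\rm dist}(t,\bZ)\}$.
The distance from $m\tau+n\beta$ to $\bZ$ is at least $d_{|n|}$ if $n\neq0$, and at least ${\rm Im}\,\tau$ if $n=0\neq m$.
Thus (D) gives $c>0$ such that
\begin{equation}\label{eq:divisors}
|\lambda_{mn}|\geq c\,\delta^{|n|}\qquad\text{for }(m,n)\neq(0,0).
\end{equation}

$(i)$ Write $\alpha=\delbar g$ on $\Omega_r^*$.
As $\alpha$ is $T$-invariant, $G:=g\circ T-g$ is holomorphic, say $G=\sum G_{mn}x^my^n$. Put
\[
F:=\sum_{(m,n)\neq(0,0)}\frac{G_{mn}}{\lambda_{mn}}\,x^my^n .
\]
If $(x,y)\in\Omega_{\delta r}^*$, then $(x,\delta y)$ and $(x,y/\delta)$ both lie in $\Omega_r^*$.
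By (\ref{eq:divisors}) and $\delta^{-|n|}\leq\delta^n+\delta^{-n}$, the series $cF$ at $(x,y)$ is dominated by the sum of the absolute series of $G$ at these two points.
So $F$ is holomorphic on $\Omega_{\delta r}^*$, and $F\circ T-F=G-G_{00}$.
The function $v:=\log|x|/\log|\e(\tau)|$ satisfies $v\circ T=v+1$.
Hence $f:=g-F-G_{00}v$ is $T$-invariant, and $\alpha-\delbar f=G_{00}\,\delbar v$ is smooth across $\{y=0\}$.

$(ii)$ The extension of $\delbar f$ is $\delbar$-closed by continuity, so it equals $\delbar g$ for some $g\in C^\infty(\Omega_r)$.
Then $F:=g-f=\sum F_{mn}x^my^n$ is holomorphic on $\Omega_r^*$, and $F\circ T-F=g\circ T-g$ is holomorphic on all of $\Omega_r$.
For $n<0$ it follows that $\lambda_{mn}F_{mn}=0$, that is, $F_{mn}=0$.
So $F$ extends holomorphically to $\Omega_r$, and $f=g-F$ extends smoothly.
\end{proof}

\subsection{The case where (D) fails}

Here we work in $V$ itself. No holomorphic tubular neighborhood is needed.

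\begin{proposition}\label{prop:bad}
Assume that $C$ does not satisfy {\rm (D)}.
Then there are points $P,Q\in M$ and functions $f_n\in C^\infty(M)$ with $|f_n(P)|=1$ and $f_n(Q)=0$, such that a subsequence of $\delbar f_n$ tends to $0$ in $A^{0,1}(M)$.
\end{proposition}

\begin{proof}
Write the lift $\widetilde V\to\widetilde C=\bC$ of the $C^\infty$ projection $V\to C$ as $s_1+s_2\tau$, with $s_1,s_2$ real.
Then $\gamma_j$ increases $s_j$ by $1$ and fixes the other function.
Since $\e(p_{j,n})=\rho_j^n$, the function
\[
F_n:=\e(p_{1,n}s_1+p_{2,n}s_2)\cdot(4w)^{-n}
\]
descends to $V\setminus C$, as do the forms $ds_j$ and $dw/w$. We have $|F_n|=|4w|^{-n}$ and
\[
dF_n=F_n\cdot\Bigl(2\pi\ii\,(p_{1,n}\,ds_1+p_{2,n}\,ds_2)-n\,\frac{dw}{w}\Bigr).
\]
By induction on $k$, the derivatives of $F_n$ of order at most $k$ are $O(n^k|F_n|)$, uniformly on compact subsets of $V\setminus C$.

Take $\kappa\in C^\infty(X)$ with compact support in $V$ and with $\kappa=1$ on $\{|w|\leq1/2\}$. Put $f_n:=\kappa F_n\in C^\infty(M)$.
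Choose $P$ with $|w(P)|=1/4$, and $Q\in M$ outside the support of $\kappa$.
As $dw/w$ has type $(1,0)$,
\[
\delbar f_n=F_n\,\delbar\kappa+2\pi\ii\,\kappa F_n\,(p_{1,n}\,\delbar s_1+p_{2,n}\,\delbar s_2).
\]
On the support of $\delbar\kappa$ we have $|F_n|\leq2^{-n}$.
Given a compact set $K\subset M$, let $R$ be an upper bound of $|4w|^{-1}$ on $K\cap{\rm supp}\,\kappa$. By (\ref{eq:compare}),
\[
\|\delbar f_n\|_{C^k(K)}=O\bigl(n^k(2^{-n}+d_nR^n)\bigr).
\]
Since all $d_n$ are positive and (D) fails, $d_n^{1/n}\to0$ along a subsequence.
Along this subsequence the right hand side tends to $0$ for every $K$ and $k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

$(i)$ By Proposition \ref{prop:tube}, we may apply Proposition \ref{prop:good} on disjoint neighborhoods of the curves $Y_\nu$.
Let $\alpha\in Z^{0,1}(M)$.
Multiply the functions given by Proposition \ref{prop:good} $(i)$ by cut-off functions equal to $1$ near $Y_\nu$, and add them.
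This gives $f\in C^\infty(M)$ such that $\alpha-\delbar f$ extends smoothly to $X$.
The extension is $\delbar$-closed by continuity, so the restriction map is surjective.
If $\alpha\in Z^{0,1}(X)$ and $\alpha|_M=\delbar f$ with $f\in C^\infty(M)$, then $f$ extends smoothly to $X$ by Proposition \ref{prop:good} $(ii)$.
So the restriction map is injective.

$(ii)$ Put $B:=B^{0,1}(M)$. The closure of $\{0\}$ in $H^1(M,\cO_M)$ is $\overline{B}/B$.
Suppose that it has finite dimension, and write $\overline{B}=B\oplus S$ algebraically, with $\dim S<\infty$.
By Lemma \ref{lem:const}, the map
\[
(C^\infty(M)/\bC)\oplus S\to\overline{B},\qquad([f],\alpha)\mapsto\delbar f+\alpha
\]
is a continuous linear bijection between Fr\'echet spaces. By the open mapping theorem its inverse is continuous.
Hence the subsequence of Proposition \ref{prop:bad} tends to $0$ in $C^\infty(M)/\bC$.
This is impossible, because $|f_n(P)-f_n(Q)|=1$ for all $n$.
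\qed

\section{Examples}\label{sec:examples}

We close with the two families considered in \cite[\S 7]{Ko3}.

\begin{example}
Let $L$ be a line bundle of degree zero and infinite order on an elliptic curve $C$. Let $X={\bf P}(\mathbb{I}_C\oplus L)$, and let $Y$ be the union of the two sections defined by the summands.
Then $M$ is the toroidal group $(\bC^*)^2/\langle T\rangle$, with $T$ as in (\ref{eq:T}), and $\dim H^1(X,\cO_X)=1$.
In this case Theorem \ref{thm:main} is Kazama's dichotomy \cite{Ka}.
\end{example}

\begin{example}
Let $X$ be the blow-up of $\mathbb{P}^2$ at nine points of a smooth cubic, and let $Y$ be the strict transform of the cubic.
Then $H^1(X,\cO_X)=0$, and $K_X^{-1}$ is semi-positive for every such configuration by \cite[Corollary 1.2]{CFSTZ}.
Suppose that $N_{Y/X}$ has infinite order. Then $H^1(M,\cO_M)$ vanishes if (D) holds, and is infinite dimensional and non-Hausdorff otherwise.
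\end{example}

\end{document}
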